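\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathbf 1}
\newcommand{\hz}{\widehat z}
\newcommand{\Rice}{\mathrm{Rice}}
\newcommand{\Grid}{\mathrm{Grid}}
\newcommand{\Phase}{\mathrm{Phase}}
\DeclareMathOperator{\Var}{Var}

\title{Bias and Power of the Rice Test\\ with Applications to Super-Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aza\"is, De Castro and Mourareau constructed two exact tests on the mean of a stationary complex Gaussian process: a limit of Spacing tests on grids, which is unbiased, and a grid-less Rice test. They left open whether the Rice test is unbiased and whether it always beats the grid test. We give an exact formula for the power of both tests under any $\mathcal C^2$ mean. In their general framework, both questions have a negative answer: for every correlation function and every level, the Rice test is biased. A third exact test, which uses the curvature in the phase direction only, is unbiased and strictly more powerful than the grid test for every process, level and alternative. In Super-Resolution, we prove that the Rice test is unbiased and strictly more powerful than the two others against every alternative. This holds at all levels when the frequency cut-off exceeds an absolute constant, and for all cut-offs when the level is below an absolute constant.
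\end{abstract}

\noindent\textbf{MSC:} Primary 62F03, 60G15; secondary 62E15, 60G10, 94A08.\\
\textbf{Keywords:} Unbiased test, Gaussian process, Kac--Rice formula, Super-Resolution.

\section{Introduction}

\subsection{Grid-less spike detection and the question of power}

The Spacing test detects a signal by comparing the first two knots $\lambda_1\ge\lambda_2$ of the least-angle regression (LARS) path. In Super-Resolution the predictors form a continuum, and the knots are functionals of a smooth Gaussian field $X$ on a torus. Aza\"is, De Castro and Mourareau \cite{ADM20} proposed two ways of adapting the test. Refining a grid indefinitely leads to a randomized $p$-value $S^\Grid$. Applying the Rice formula to $X$ leads to a $p$-value $S^\Rice$, which involves the Hessian at the maximum. Their main theorems state that both are uniform under the null, and that $S^\Grid$ is unbiased: its power is never below its level. Their simulations suggest a positive answer to two further questions \cite[Sections 1.2 and 6]{ADM20}.
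\begin{itemize}
\item \emph{Is the Rice test unbiased?}
\item \emph{Is it more powerful than the grid test against every alternative?}
\end{itemize}
We show that the answers depend on the model. Both are negative for general stationary processes. Both are positive in Super-Resolution, with the possible exception of finitely many cut-offs.

\subsection{A comparative study}

For finitely many predictors, the Spacing test was proved unbiased in \cite{ADM18}, by a change of variable followed by Anderson's inequality. We use both ideas in Theorem~\ref{thm:power}. Taylor, Loftus and Tibshirani \cite{TLT16} introduced the Kac--Rice pivot for fields of finite rank and described the law of the maximum under the alternative. Proposition~\ref{prop:KR} is the version of that description needed here. Aza\"is, Dalmao and De Castro extended the exactness of the Rice test to compact manifolds \cite{ADD24}. For a spiked tensor, they recently obtained bounds on the power, error exponents for strong signals, and consistency in growing dimension \cite{ADD26}. Green and Taylor \cite{GT25} use the Rice formula under the alternative for inference on peaks of high curvature. To our knowledge, none of these works decides either question above.

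The obstacle is the Hessian. Anderson's inequality controls functions of the maximum $\lambda_1$, whereas the power of the Rice test also depends on the curvature at the maximum. A rapidly oscillating mean can change this curvature while being uniformly small, and this produces a bias. In Super-Resolution, Bernstein's inequality rules out such means.

\subsection{Contribution}

Denote by $\beta^\bullet(\alpha)=\P\{S^\bullet\le\alpha\}$ the power at level $\alpha$. The variance is known throughout.
\begin{itemize}
\item Theorem~\ref{thm:power} gives the laws of $S^\Rice$ and $S^\Grid$ under any $\mathcal C^2$ mean. The known-variance exactness theorems of \cite{ADM20} are the case of a zero mean. It also shows that a new exact test $S^\Phase$ satisfies $\beta^\Phase>\beta^\Grid>\alpha$ under every alternative.
\item Theorem~\ref{thm:bias} shows that, for every correlation function and every $\alpha$, some mean gives $\beta^\Rice(\alpha)<\alpha$. This even happens for spikes observed through a suitable low-pass filter.
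\item Theorem~\ref{thm:SR} concerns the ideal low-pass filter of Super-Resolution, with cut-off $f_c$. It gives $\beta^\Rice>\beta^\Phase>\beta^\Grid>\alpha$ under every alternative, provided that $f_c\ge f_0$ \emph{or} $\alpha\le\alpha_0$, where $f_0$ and $\alpha_0$ are absolute constants. No sparsity, separation or signal strength is assumed.
\end{itemize}
We do not compute $f_0$ and $\alpha_0$. The cut-offs $f_c<f_0$ at levels $\alpha>\alpha_0$ are settled for strong signals only.

\subsection*{Outline}
Section~\ref{sec:not} defines the three tests and Section~\ref{sec:power} computes their power. The counterexample is in Section~\ref{sec:bias}. Section~\ref{sec:SR} states the Super-Resolution result, which is proved in Appendix~\ref{app:proof} from the lemmas of Appendix~\ref{app:aux}.

\section{Notations and problem formulation}\label{sec:not}

\subsection{Hypothesis testing problem}

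We work in the framework of \cite[Section 3]{ADM20}, with the variance scaled to one. One observes $Z=Z^0+\eta$ on the circle $[0,2\pi)$, where $Z^0$ is a deterministic complex $\mathcal C^2$ function. The real and imaginary parts of $\eta$ are independent copies of a centered stationary Gaussian process with $\mathcal C^2$ paths, unit variance and correlation function $\Gamma$. We assume that
\begin{equation}\label{eq:norm}\tag{$\mathbf A_{\rm norm}$}
|\Gamma(t)|<1\quad\text{for all }t\in(0,2\pi).
\end{equation}
The problem is to test $\mathbb H_0: Z^0\equiv0$ against $\mathbb H_1: Z^0\not\equiv0$. For $z=(t,\theta)\in\T=[0,2\pi)^2$, set
\[
X(z)=\mathrm{Re}\big(e^{-\imath\theta}Z(t)\big)=m(z)+\xi(z),\qquad m=\E X .
\]
The noise $\xi$ is stationary with correlation $\rho(z)=\Gamma(t)\cos\theta$. At the antipodal point $z^*=z+(0,\pi)$ one has $X(z^*)=-X(z)$, so that $\max X=\|X\|_\infty$.

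Let $\Lambda>0$ be the variance of $\frac{d}{dt}\mathrm{Re}\,\eta$. \emph{From now on, derivatives, distances and the area element $dz$ refer to the coordinates $(\sqrt\Lambda\,t,\theta)$.} Then $(X(z),\nabla X(z))$ has identity covariance. We write $\phi$ and $\overline\Phi$ for the standard Gaussian density and survival function, and $\|\cdot\|$ for the operator norm.

\subsection{The knots and the three test statistics}

For $z,z'\in\T$ define
\begin{gather*}
W_z(z')=X(z')-\rho(z'-z)X(z)+\langle\nabla\rho(z'-z),\nabla X(z)\rangle,\\
\lambda_2^z=\sup_{z'\ne z}\frac{W_z(z')}{1-\rho(z'-z)},\qquad
\Omega_z=X''(z)+X(z)I=\begin{pmatrix}a&b\\ b&0\end{pmatrix}.
\end{gather*}
The zero entry comes from $\partial_\theta^2X=-X$. The regression remainder $W_z$ is independent of $(X(z),\nabla X(z))$. Its value and gradient vanish at $z$, and its Hessian there is $\Omega_z$. Letting $z'\to z$ gives $\lambda_2^z\ge\lambda_{\max}(\Omega_z)\ge0$.

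A continuous Gaussian field on a compact metric space, whose increments have positive variance, has almost surely a single maximizer \cite[Lemma 2.6]{KP90}. Let $\hz=(\widehat t,\widehat\theta)$ be that of $X$, and set
\[
\lambda_1=X(\hz),\quad\lambda_2=\lambda_2^{\hz},\quad\Omega=\Omega_{\hz},\quad
D(u)=\det(uI-\Omega),\quad r(u)=\frac{D(u)}u=u-a-\frac{b^2}u .
\]
Both $D$ and $r$ are positive and increasing on $(\lambda_2,\infty)$. Each of our $p$-values has the form
\[
S^\bullet=\frac{G^\bullet(\lambda_1)}{G^\bullet(\lambda^\bullet)},\qquad
G^\bullet(\ell)=\int_\ell^\infty w^\bullet(u)\phi(u)\,du,
\]
for a weight $w^\bullet$ and a knot $\lambda^\bullet\in[\lambda_2,\lambda_1]$.
\begin{itemize}
\item The \emph{Rice test} of \cite{ADM20} has $w^\Rice=D$ and $\lambda^\Rice=\lambda_2$.
\item The \emph{grid test} of \cite{ADM20} has $w^\Grid=1$ and
\[
\lambda^\Grid=\lambda_2\vee\Big\{\lambda_1-\inf_{k\in\mathbb L\setminus\{0\}}\frac{k^\top Q(k-2U)}{|k|^2}\Big\},\qquad Q=\lambda_1I-\Omega .
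\]
Here $\mathbb L=\sqrt\Lambda\,\mathbb Z\times\mathbb Z$ and, given $X$, the point $U$ is uniform on the Voronoi cell $V(Q)=\{u:2k^\top Qu\le k^\top Qk\text{ for all }k\in\mathbb L\}$.
\item The \emph{phase test} has $w^\Phase(u)=u$ and $\lambda^\Phase=\inf\{x>\lambda_2:r(x)\ge U'r(\lambda_1)\}$, where $U'$ is uniform on $[0,1]$ and independent of $X$. Thus
\[
S^\Phase=\exp\big(-\tfrac12\big[\lambda_1^2-(\lambda^\Phase)^2\big]\big).
\]
\end{itemize}

\section{The Rice method under the alternative}\label{sec:power}

\subsection{The joint law}

\begin{proposition}\label{prop:KR}
Let $p_z(\ell)=(2\pi)^{-1}e^{-|\nabla m(z)|^2/2}\phi(\ell-m(z))$. For every Borel function $\Psi\ge0$,
\begin{equation}\label{eq:KR}
\E\,\Psi(\hz,\lambda_1,W_{\hz})=\int_\T\int_0^\infty p_z(\ell)\,
\E\big[\Psi(z,\ell,W_z)\det(\ell I-\Omega_z)\1_{\{\lambda_2^z<\ell\}}\big]\,d\ell\,dz .
\end{equation}
\end{proposition}

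\begin{proof}
Near a fixed $z_0$, regression gives $\nabla X(z)=B(z)\nabla X(z_0)+Y(z)$. Here $B$ is deterministic, $\mathcal C^1$ and invertible, and $Y$ is $\mathcal C^1$ and independent of $\nabla X(z_0)$. If $X$ has a degenerate critical point near $z_0$, then $\nabla X(z_0)$ is a critical value of $-B^{-1}Y$. By Sard's theorem this has probability zero. Hence the weighted Rice formula \cite[Theorem 6.4]{AW09} applies:
\[
\E\sum_{z:\nabla X(z)=0}\psi(z,X)=\int_\T\E\big[|\det X''(z)|\,\psi(z,X)\,\big|\,\nabla X(z)=0\big]\frac{e^{-|\nabla m(z)|^2/2}}{2\pi}\,dz
\]
for bounded continuous $\psi$. Both sides define finite measures on $\T\times\mathcal C(\T)$, so the identity extends to Borel $\psi\ge0$. A critical point $z$ is a global maximizer if and only if $\lambda_2^z\le X(z)$. Take $\psi=\Psi(z,X(z),W_z)\1_{\{\lambda_2^z\le X(z)\}}$, and use the independence of $X(z)$, $\nabla X(z)$ and $W_z$.
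\end{proof}

In particular $\hz$ has a density, and $\lambda_2<\lambda_1$ almost surely. The next lemma shows that randomizing the knot replaces the determinant in \eqref{eq:KR} by the weight $w^\bullet$.

\begin{lemma}\label{lem:knot}
For each of the three tests and $\lambda_2<x\le\lambda_1$,
\[
\P\{\lambda^\bullet\le x\mid X\}=\frac{(D/w^\bullet)(x)}{(D/w^\bullet)(\lambda_1)} .
\]
\end{lemma}

\begin{proof}
Only the grid test needs an argument. The matrix $Q_x=xI-\Omega$ satisfies $0\prec Q_x\preceq Q$. The event $\{\lambda^\Grid\le x\}$ says that $2k^\top QU\le k^\top Q_xk$ for all $k\in\mathbb L$, that is, $U\in Q^{-1}Q_xV(Q_x)$. This set is contained in $V(Q)$. The cells $V(Q_x)$ and $V(Q)$ are fundamental domains of $\mathbb L$, so they have equal areas. The probability is therefore $\det Q_x/\det Q$.
\end{proof}

\subsection{Computing the power}

Fix $\alpha\in(0,1)$ and set $L=\log(1/\alpha)$. For $\ell\ge\lambda_{\max}(\Omega)$, define $h^\bullet=h^\bullet(\ell,\Omega)>0$ by
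\[
G^\bullet(\ell+h^\bullet)=\alpha\,G^\bullet(\ell).
\]
These functions are continuous. Neither $h^\Grid$ nor $h^\Phase=\sqrt{\ell^2+2L}-\ell$ depends on $\Omega$. The number $h^\bullet$ is the upper $\alpha$-quantile of the density proportional to $w^\bullet(\ell+s)\phi(\ell+s)$ on $s>0$. Take these densities in the order Grid, Phase, Rice, followed by the density proportional to $s^2\phi(s)$. The successive likelihood ratios are increasing, and the first two strictly so. Hence
\begin{equation}\label{eq:order}
0<h^\Grid<h^\Phase<h^\Rice\le C_\alpha,
\end{equation}
where $C_\alpha$ is the upper $\alpha$-quantile of the $\chi_3$ law.

\begin{theorem}\label{thm:power}
Assume \eqref{eq:norm}. For every $Z^0\in\mathcal C^2$, every $\alpha\in(0,1)$ and each of the three tests,
\begin{equation}\label{eq:power}
\beta^\bullet(\alpha)=\alpha\,\E\exp\big\{m(\hz)\,h^\bullet(\lambda_1,\Omega)\big\}.
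\end{equation}
In particular, the three $p$-values are uniform under $\mathbb H_0$. Under $\mathbb H_1$,
\[
\beta^\Phase(\alpha)>\beta^\Grid(\alpha)>\alpha .
\]
\end{theorem}

\begin{proof}
Drop the superscripts of $w,G,h$ and condition on $(\hz,W_{\hz})$. This fixes $\lambda_2$, $\Omega$ and $\widehat m=m(\hz)$. Let $\varsigma$ be the measure on $[\lambda_2,\infty)$ with $\varsigma([\lambda_2,x])=(D/w)(x)$ for $x>\lambda_2$. By Proposition~\ref{prop:KR} and Lemma~\ref{lem:knot}, the conditional law of $(\lambda_1,\lambda^\bullet)$ is proportional to
\[
w(\ell)\phi(\ell)e^{\widehat m\ell}\,\1_{\{x<\ell\}}\,d\ell\,\varsigma(dx).
\]
Condition also on $\lambda^\bullet=x$. The increasing map $q(\ell)=\ell+h(\ell,\Omega)$ satisfies $w(q)\phi(q)\,dq=\alpha\,w(\ell)\phi(\ell)\,d\ell$, and the test rejects when $\lambda_1\ge q(x)$. Now
\[
\int_{q(x)}^\infty w(u)\phi(u)e^{\widehat mu}\,du=\alpha\int_x^\infty e^{\widehat m\,h(\ell,\Omega)}\,w(\ell)\phi(\ell)e^{\widehat m\ell}\,d\ell .
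\]
Normalizing and taking expectations proves \eqref{eq:power}.

By Anderson's inequality \cite{And55}, $\|\xi+sm\|_\infty$ is stochastically nondecreasing in $s\ge0$. Its derivative at $s=1$ is $m(\hz)$, since the maximizer is unique. Let $\psi\ge0$ be bounded and continuous. Differentiating $\E\int_0^{\|\xi+sm\|_\infty}\psi(u)\,du$ at $s=1$, by dominated convergence, gives
\begin{equation}\label{eq:anderson}
\E[\psi(\lambda_1)m(\hz)]\ge0 .
\end{equation}
For $h_2>h_1\ge0$ one has $e^{h_2\widehat m}-e^{h_1\widehat m}\ge(h_2-h_1)\widehat m$, strictly if $\widehat m\ne0$. Apply this to $(h_1,h_2)=(0,h^\Grid)$ and to $(h^\Grid,h^\Phase)$, and use \eqref{eq:anderson}. It remains to check that $\P\{\widehat m\neq0\}>0$ under $\mathbb H_1$. The maximizer $\hz_0$ of $\xi$ is uniform on $\T$, and $X(\hz)\ge X(\hz_0)$ forces $m(\hz)\ge m(\hz_0)$. Since $m$ is positive on a nonempty open set, $\P\{\widehat m>0\}>0$.
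\end{proof}

\section{The Rice test is biased}\label{sec:bias}

Inequality \eqref{eq:anderson} does not apply to $h^\Rice$, which depends on $\Omega$. We exploit this dependence by adding a comb of narrow bumps to a small constant mean. The comb sharpens the maximum when $m(\hz)>0$ and leaves it unchanged when $m(\hz)<0$.

\begin{theorem}\label{thm:bias}
Let $\alpha\in(0,1)$.
\begin{itemize}
\item[$(a)$] For every $\Gamma$ as in Section~\ref{sec:not}, there is a positive trigonometric polynomial $Z^0$ such that
\[
\beta^\Rice(\alpha)<\alpha<\beta^\Grid(\alpha).
\]
\item[$(b)$] For every large enough $f_c$, the same holds for some $\Gamma(t)=\sum_{|k|\le f_c}\gamma_ke^{\imath kt}$ with all $\gamma_k>0$, and some $Z^0=\Gamma*\nu^0$ with $\nu^0$ finitely supported.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:power}, only $\beta^\Rice(\alpha)<\alpha$ has to be shown.

$(a)$ Fix $c>0$. Let $\hz,\lambda_1,\Omega$ refer to $X=\xi+c\cos\theta$, and note that $\cos\widehat\theta\ne0$ almost surely. With the $\mathcal C^2$ bump $\chi(x)=(1-x^2)_+^3$, set
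\[
f_n(t)=n^{-1/2}\sum_{j\in\mathbb Z}\chi\big(n^2(t-2\pi j/n)\big),\qquad X_n=X+f_n(t)\cos\theta .
\]
The field $X_n$ corresponds to $Z^0=c+f_n$, and we index its statistics by $n$. Since $\|f_n\|_\infty\to0$, almost surely $\hz_n\to\hz$ and $\lambda_{1,n}\to\lambda_1$.

\emph{Suppose that $\cos\widehat\theta<0$.} The measure of the support of $f_n$ tends to zero, so $\widehat t$ lies outside it with probability tending to one. If it does, and if $n$ is so large that $\cos\widehat\theta_n<0$, then
\[
X_n(\hz_n)\le X(\hz_n)\le X(\hz)=X_n(\hz).
\]
Hence $\hz_n=\hz$ and $(\lambda_{1,n},\Omega_n)=(\lambda_1,\Omega)$.

\emph{Suppose that $\cos\widehat\theta>0$.} Evaluating $X_n$ at the point $(2\pi j/n,\widehat\theta)$ nearest to $\hz$ gives
\[
\lambda_1+n^{-1/2}\cos\widehat\theta-O(1/n)\le X_n(\hz_n)\le\lambda_1+f_n(\widehat t_n)\cos\widehat\theta_n .
\]
Thus $n^{1/2}f_n(\widehat t_n)\to1$. Since $\chi''(0)<0$, it follows that $f_n''(\widehat t_n)\to-\infty$, so the entry $a_n$ of $\Omega_n$ tends to $-\infty$. The equation $\nabla X_n(\hz_n)=0$ shows that $f_n'(\widehat t_n)$ is bounded, and hence so is $b_n$. Therefore $D_n(u)/|a_n|\to u$, with domination by a multiple of $1+u^2$. We get $h^\Rice(\lambda_{1,n},\Omega_n)\to h^\Phase(\lambda_1)$.

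By \eqref{eq:order}, \eqref{eq:power} and bounded convergence, the power against $c+f_n$ tends to $\alpha B(c)$, where
\[
B(c)=\E\exp\big\{cH\cos\widehat\theta\big\},\qquad
H=h^\Phase(\lambda_1)\1_{\{\cos\widehat\theta>0\}}+h^\Rice(\lambda_1,\Omega)\1_{\{\cos\widehat\theta<0\}} .
\]
Now let $c\to0$. The triple $(\hz,\lambda_1,\Omega)$ converges almost surely to that of $\xi$, for which $\widehat\theta$ is uniform and independent of $(\lambda_1,\Omega)$ by stationarity. Writing $\E_0$ for the null expectation,
\[
\lim_{c\to0}\frac{B(c)-1}c=\frac1\pi\,\E_0\big[h^\Phase(\lambda_1)-h^\Rice(\lambda_1,\Omega)\big]<0 .
\]
So the power against $c+f_n$ is below $\alpha$ for some $c$ and $n$. By bounded convergence, \eqref{eq:power} is continuous in $Z^0$ for the $\mathcal C^2$ norm. We may thus replace $c+f_n$ by one of its Fej\'er means.

$(b)$ Apply $(a)$ to a noise $\eta_1$ with correlation $(1+2\cos t)/3$, and let $f_c\geq1$ be at least the degree of the resulting $Z^0$. Let $\eta_2$ be an independent noise whose spectral measure is uniform on $\{-f_c,\dots,f_c\}$. As $\varepsilon\to0$, the noise $\sqrt{1-\varepsilon}\,\eta_1+\sqrt\varepsilon\,\eta_2$ tends to $\eta_1$ in $\mathcal C^2$ almost surely, and its constant $\Lambda$ converges to that of $\eta_1$. By \eqref{eq:power}, the power stays below $\alpha$ for small $\varepsilon>0$. All the $\gamma_k$ are then positive, so discrete Fourier inversion gives a measure $\nu^0$ on $2f_c+1$ equispaced points with $\Gamma*\nu^0=Z^0$.
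\end{proof}

\begin{remark}
The mean has to depend on the level. For fixed $Z^0\not\equiv0$, formula \eqref{eq:power} and Fatou's lemma give $\beta^\Rice(\alpha)/\alpha\to\infty$ as $\alpha\to0$, as in \cite[Theorem 5]{ADM18}. Note also that the mean lies in the Cameron--Martin space of the noise in $(b)$, and in $(a)$ when all Fourier coefficients of $\Gamma$ are positive.
\end{remark}

\section{Applications to the Super-Resolution theory}\label{sec:SR}

\subsection{Framework and results}

Let $f_c\ge1$ and $N=2f_c+1$. Following \cite[Section 6]{ADM20}, one observes $y=\mu+\zeta$, where $\zeta$ is a standard Gaussian vector of $\mathbb C^N=\mathbb R^{2N}$ and $\mu_k=N^{-1/2}\int e^{-\imath kx}\nu^0(dx)$, $|k|\le f_c$, for a complex measure $\nu^0$. The associated process is
\[
Z(t)=\frac1{\sqrt N}\sum_{|k|\le f_c}y_ke^{\imath kt},\qquad\text{with}\quad
\Gamma(t)=\frac{\sin(Nt/2)}{N\sin(t/2)},\quad\Lambda=\frac{f_c(f_c+1)}3 .
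\]
The alternative $\mathbb H_1$ is $\mu\ne0$.

\begin{theorem}\label{thm:SR}
There are absolute constants $f_0$, $\alpha_0>0$ and $C_0$ with the following property. In the Super-Resolution model, for every $\mu\ne0$ and $\alpha\in(0,1)$,
\[
\beta^\Rice(\alpha)>\beta^\Phase(\alpha)>\beta^\Grid(\alpha)>\alpha
\]
as soon as one of the following conditions holds:
\[
(i)\ \ f_c\ge f_0;\qquad(ii)\ \ \alpha\le\alpha_0;\qquad(iii)\ \ \|Z^0\|_\infty\ge C_0\sqrt{2\log N}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:proof}. It pairs each point of the torus with its antipode. For a weak signal, the maximum prefers the point where $m>0$ by a factor $e^{2\lambda_1m}$, and this gives a gain proportional to $\lambda_1|\mu|^2$, with $\lambda_1\approx\sqrt{2\log N}$. The Hessian costs only a constant multiple of $|\mu|^2$, by Bernstein's inequality. The event that a point is the global maximizer also differs between the two antipodes. We replace it by a symmetric event, and the error must have probability well below $N^{-1/2}$. This is the case because the critical variance of the Dirichlet kernel, in the sense of \cite{TTA05}, stays below $5/3<2$ for large $N$ (Lemma~\ref{lem:kernel}).

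\subsection*{Discussion}

Condition $(i)$ is uniform in the level and in the signal, so it includes arbitrarily weak alternatives. By Theorem~\ref{thm:bias}$(b)$, neither $(i)$ nor $(ii)$ extends to all low-pass filters. For a general filter, the phase test has a guarantee that the Rice test lacks, at the price of a randomization.

The cases left open are $f_c<f_0$ with $\alpha>\alpha_0$ and $\mu$ in a bounded set. Our proof would give a very large $f_0$ and a very small $\alpha_0$. It therefore does not cover the values $f_c=3,5,7$ at the $5\%$ level simulated in \cite{ADM20}.

\appendix

\section{Proof of Theorem~\ref{thm:SR}}\label{app:proof}

By Theorem~\ref{thm:power}, it suffices to prove $\beta^\Rice>\beta^\Phase$. The letters $c,C$ denote positive absolute constants, and $o(1)$ tends to zero as $N\to\infty$, uniformly in all other parameters. We write $\P_\mu,\E_\mu$ when the mean matters, and set
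\[
\ell_*=\sqrt{2\log N},\qquad\bar\ell=1+\ell,\qquad M=\|m\|_\infty,\qquad\omega_z=\E_\mu\Omega_z=m''(z)+m(z)I .
\]

\subsection{Preliminaries}

Call a field \emph{band-limited} if it equals $\mathrm{Re}(e^{-\imath\theta}P(t))$ for a trigonometric polynomial $P$ of degree at most $f_c$. Since $f_c^2\le3\Lambda$, Bernstein's inequality bounds its derivatives of order at most three by $C$ times its supremum. The area of $\T$ is of order $N$. The Parseval and Cauchy--Schwarz relations give $M\le|\mu|\le\sqrt NM$ and
\begin{equation}\label{eq:parseval}
\begin{gathered}
c|\mu|^2\le\int m^2\le C|\mu|^2,\qquad\int|\nabla m|^2\le4\int m^2,\\
\int|m|\,\|\omega\|\le C|\mu|^2,\qquad\int|m|\le C\sqrt N|\mu| .
\end{gathered}
\end{equation}
For any $t_0$, the $N$ variables $\eta(t_0+2\pi j/N)$ are independent.

Cut $\T$ into the $N$ \emph{cells} $\T_j=[2\pi j/N,2\pi(j+1)/N]\times[0,2\pi)$, whose widths lie between $1$ and $2$. The first three derivatives of $\eta$ have bounded variance, so $\E\|\xi\|_{\mathcal C^2(\T_j)}\le C$ by Sobolev's inequality in $t$. The Borell--TIS inequality \cite[Theorem 2.1.1]{AT07} states that the supremum of a bounded centered Gaussian field of variance at most $v$ exceeds its expectation by $x>0$ with probability at most $e^{-x^2/2v}$. Hence
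\begin{equation}\label{eq:tail}
\P\{\max_{\T_j}\xi\ge x\}\le e^{-(x-C)_+^2/2},\qquad\P\{\|\xi\|_\infty\ge x\}\le Ne^{-(x-C)_+^2/2}.
\end{equation}

On the event $\{\lambda_2^z<\ell\}$, the band-limited field $X_{z,\ell}=\ell\rho(\cdot-z)+W_z$ has supremum $\ell$. This has two consequences. First, $\|\Omega_z\|\le B_0\ell$ on this event, for an absolute constant $B_0\ge1$. Second, if moreover $(X(z)-\ell,\nabla X(z))$ lies in the unit ball, then $\lambda_1\le\ell+1$, because $\rho^2+|\nabla\rho|^2\le1$. This last condition is independent of $W_z$, and has probability at least $c\,p_z(\ell)$ by Jensen's inequality. Therefore
\begin{equation}\label{eq:low}
p_z(\ell)\,\P_\mu\{\lambda_2^z<\ell\}\le C\,\P_\mu\{\lambda_1\le\ell+1\}.
\end{equation}

Finally, let $R$ be a function of $y$ with $|R|\le C$. Then $\E_\mu R-\E_{-\mu}R=2e^{-|\mu|^2/2}\E_0[R\sinh\langle\mu,y\rangle]$, and H\"older's inequality gives
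\begin{equation}\label{eq:odd}
|\E_\mu R-\E_{-\mu}R|\le C|\mu|\,\P_0\{R\ne0\}^{54/55}\qquad\text{if }|\mu|\le1 .
\end{equation}

\subsection{Pairing antipodal points}

Set
\[
g=h^\Rice-h^\Phase,\qquad\gamma(\ell)=\frac{\log(1+L/\bar\ell^2)}{(\bar\ell^2+L)^{1/2}} .
\]
By concavity of the logarithm, $\bar\ell^{-3}\le\gamma(\ell)/\gamma(0)\le1$. Define
\[
f_\ell(\Omega)=\frac{g(\ell,\Omega)\det(\ell I-\Omega)}{\bar\ell^2\gamma(\ell)}\quad\text{if }\Omega\prec\ell I\text{ and }\|\Omega\|\le B_0\ell,
\]
and $f_\ell(\Omega)=0$ otherwise. Lemma~\ref{lem:gap} shows that, uniformly in $\alpha$,
\begin{equation}\label{eq:f}
0\le f_\ell\le C,\qquad f_\ell(\Omega)\ge c\quad\text{if }\ell\ge1\text{ and }\|\Omega\|\le\ell/2 .
\end{equation}
Introduce
\begin{gather*}
A^\pm=A_z^\pm(\ell)=\E_{\pm\mu}\big[f_\ell(\Omega_z)\1_{\{\lambda_2^z<\ell\}}\big],\qquad q=\sqrt{\ell^2+2L},\\
\kappa(z)=\frac1{2\pi}e^{-(m^2+|\nabla m|^2)/2},\qquad\varpi(d\ell)=\bar\ell^2\frac{\gamma(\ell)}{\gamma(0)}\phi(\ell)\,d\ell\quad(\ell>0).
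\end{gather*}
The density of $\varpi$ lies between $\phi/\bar\ell$ and $\bar\ell^2\phi$. By \eqref{eq:odd} and \eqref{eq:f}, for every $\mu$,
\begin{equation}\label{eq:crude}
|A^+-A^-|\le C|\mu| .
\end{equation}

Use \eqref{eq:power}, the inequality $e^{gm}-1\ge gm$, and \eqref{eq:KR} with $p_z(\ell)=\kappa\,\phi(\ell)e^{\ell m}$. This gives
\[
J:=\frac{\beta^\Rice(\alpha)-\beta^\Phase(\alpha)}{\alpha\,\gamma(0)}\ge\iint\kappa\,m\,e^{qm}A^+\,dz\,\varpi(d\ell).
\]
Replacing $z$ by $z^*$ amounts to replacing $X$ by $-X$. It changes the sign of $m$, preserves $\kappa$, and exchanges $A^+$ and $A^-$. Hence $J\ge J_+-J_-$, where
\[
J_+=\iint_{m>0}2\kappa\,m\sinh(qm)A^+\,dz\,\varpi(d\ell),\qquad
J_-=\iint_{m>0}\kappa\,m\,e^{-qm}(A^--A^+)_+\,dz\,\varpi(d\ell).
\]
For every $x\ge1$ we have
\begin{align}
J_+&\ge c\,x^{-3}\,\P_\mu\{m(\hz)\ge1,\ 1\le\lambda_1\le x\},\label{eq:B1}\\
J_-&\le\iint|m|\,|A^+-A^-|\,dz\,\varpi(d\ell),\label{eq:B2}\\
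J_-&\le CNMx^3\big(\P_\mu\{\lambda_1\le x+1\}+e^{-x^2/2}\big).\label{eq:B3}
\end{align}
Indeed, by \eqref{eq:KR}, $J_+$ is the expectation of $\gamma(0)^{-1}g\,m_+(e^{(q-\ell)m}-e^{-(q+\ell)m})$ evaluated at $(z,\ell)=(\hz,\lambda_1)$. Together with the bound $g\ge c\gamma(\ell)$ of Lemma~\ref{lem:gap}, this gives \eqref{eq:B1}. The bound \eqref{eq:B2} is immediate. For \eqref{eq:B3}, note that $\kappa e^{-qm}\phi(\ell)A_z^-\le Cp_{z^*}(\ell)\P_\mu\{\lambda_2^{z^*}<\ell\}$ when $m(z)>0$. Bound this by \eqref{eq:low} for $\ell\le x$, and by $C\phi(\ell)$ for $\ell>x$.

\subsection{Strong signals: condition $(iii)$}

Let $M\ge C_0\ell_*$ with $C_0$ large. By \eqref{eq:tail}, $\|\xi\|_\infty\le M/4$ with probability at least $1/2$. On this event $m(\hz)\ge M/2$ and $|\lambda_1-M|\le M/4$, so \eqref{eq:B1} gives $J_+\ge cM^{-3}$. Next, $\P_\mu\{\lambda_1\le M/2+1\}\le\overline\Phi(M/2-1)$. So \eqref{eq:B3} with $x=M/2$ gives $J_-\le CNM^4e^{-(M/2-1)^2/2}$. Since $N\le e^{M^2/(2C_0^2)}$, we obtain $J>0$ for $C_0$ large enough.

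We now fix $C_0$, and assume from here on that $M\le C_0\ell_*$.

\subsection{Large cut-off: condition $(i)$}\label{sec:large}

Let $\delta\le1/200$ be the absolute constant of Lemma~\ref{lem:dec}, and let $N$ be large. Call a cell \emph{bright} if $\max_{\T_j}m>\delta\ell_*$, and let $n$ be the number of bright cells. The means $\mu$ and $-\mu$ have the same bright cells. Set
\begin{gather*}
d_j(z)=1+\mathrm{dist}(z,\T_j),\qquad\tau(z)=\sum_{j\text{ bright}}\frac1{d_j(z)},\\
\varepsilon(z)=N^{-0.55}+\ell_*^2\,\tau(z),\qquad\mathcal I=[\ell_*-2,2\ell_*].
\end{gather*}
Then $\int\tau\le Cn\log N$, and $\tau\ge1$ on bright cells. On an interval of length between $1$ and $2$, Taylor's formula gives $\|P^{(i)}\|_\infty\le C(s^{-i}\|P\|_\infty+s^{3-i}\|P'''\|_\infty)$ for $i\le2$ and $0<s\le1$. Take $P=Z^0$ and $s=\delta^{1/3}$, and use Bernstein's inequality. With $C$ independent of $\delta$, we get
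\begin{equation}\label{eq:dark}
\|m\|_{\mathcal C^2(\T_j)}\le C\delta^{1/3}\ell_*\quad\text{if $\T_j$ is not bright.}
\end{equation}

\paragraph{Step 1: heights outside $\mathcal I$.}
Anderson's inequality and the independence of the $\eta(2\pi j/N)$ give
\[
\P_\mu\{\lambda_1\le\ell_*-1\}\le\big(1-e^{-(\ell_*-1)^2/2}\big)^N\le\exp\big(-e^{\ell_*-1/2}\big),
\]
which decays faster than any power of $N$. Since $p_z(\ell_*-2)\ge N^{-C}$, by \eqref{eq:low} so does $\P_\mu\{\lambda_2^z<\ell_*-2\}$. The same holds for the means $-\mu$ and $0$. Hence $|A^+-A^-|\le|\mu|N^{-3}$ for $\ell<\ell_*-2$, directly if $|\mu|\ge1$ and by \eqref{eq:odd} otherwise. For $\ell>2\ell_*$, use \eqref{eq:crude} and $\varpi((2\ell_*,\infty))\le N^{-3}$. By \eqref{eq:parseval}, the heights outside $\mathcal I$ contribute at most $N^{-2}|\mu|^2$ to \eqref{eq:B2}.

\paragraph{Step 2: heights in $\mathcal I$.}
The entries $a,b$ of $\Omega_z$ are independent, with $\Var b=1$ and $\Var a=\Gamma^{(4)}(0)-1\to4/5$. Define
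\begin{equation}\label{eq:Xz}
X^{(z)}=X-a\,\frac{\mathrm{Cov}(X(\cdot),a)}{\Var a}-b\,\mathrm{Cov}(X(\cdot),b).
\end{equation}
This field is band-limited, linear in $X$, and independent of $\Omega_z$. Its maximum is its supremum norm, so $F_z(\ell)=\P_{\pm\mu}\{\max X^{(z)}<\ell\}$ does not depend on the sign. Therefore
\[
A^\pm=\bar f_\ell(\pm\omega_z)F_z(\ell)+\E_{\pm\mu}R,
\]
where
\[
\bar f_\ell(\omega)=\E_0f_\ell(\Omega_z+\omega),\qquad R=f_\ell(\Omega_z)\big(\1_{\{\lambda_2^z<\ell\}}-\1_{\{\max X^{(z)}<\ell\}}\big).
\]
Let $F(\ell)=\P_\mu\{\lambda_1<\ell\}$. For $\ell\in\mathcal I$, Lemma~\ref{lem:dec} gives
\[
|F_z(\ell)-F(\ell)|\le\varepsilon(z),\qquad\P_{\pm\mu}\{R\ne0\}\le\varepsilon(z),\qquad\P_0\{R\ne0\}\le N^{-0.55}.
\]
It follows that $|\E_\mu R-\E_{-\mu}R|\le C|\mu|N^{-0.54}+C\ell_*^2\tau(z)$, directly if $|\mu|\ge1$ and by \eqref{eq:odd} otherwise. The total variation distance between two shifted Gaussian laws gives $|\bar f_\ell(\omega)-\bar f_\ell(-\omega)|\le C\|\omega\|$. Since $\|\omega_z\|\le C\min(|\mu|,\ell_*)$, we obtain
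\begin{equation}\label{eq:diff}
|A^+-A^-|\le CF(\ell)\|\omega_z\|+C|\mu|N^{-0.54}+C\ell_*^3\,\tau(z).
\end{equation}

We turn to the integrand of $J_+$. Let $\mathcal G=\{m>0,\ |\nabla m|^2\le8m^2\}$. By \eqref{eq:parseval} and antipodal symmetry, $\int_{\mathcal G}m^2\ge\frac14\int m^2$. Let $z\in\mathcal G$ lie in a cell that is not bright. Then $m\le\ell/9$, so $2\pi\kappa\ge e^{-9m^2/2}\ge e^{-\ell m/2}$, while $2\sinh(qm)\ge\ell m\,e^{\ell m/2}$. Moreover $\|\omega_z\|\le\ell/4$ by Lemma~\ref{lem:dec}, so $\bar f_\ell(\omega_z)\ge c$ by \eqref{eq:f}. Hence
\begin{equation}\label{eq:gain}
2\kappa\,m\sinh(qm)A^+\ge\ell m^2\big(cF(\ell)-C\varepsilon(z)\big)\qquad\text{for }z\in\mathcal G .
\end{equation}
On bright cells this also holds, because the right-hand side is then negative.

Integrate \eqref{eq:gain} over $\mathcal G$, and \eqref{eq:diff} against $|m|$, using \eqref{eq:parseval} and $M\le C_0\ell_*$. Each height $\ell\in\mathcal I$ contributes to $\frac12J_+-J_-$ at least
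\[
(c\ell-C)F(\ell)|\mu|^2-CN^{-0.04}|\mu|^2-nN^{o(1)}.
\]
Since $\varpi(\mathcal I)\le N^{-1+o(1)}$, this and Step 1 yield
\begin{equation}\label{eq:main}
J\ge\tfrac12J_++|\mu|^2\Big[c\int_{\mathcal I}F(\ell)\phi(\ell)\,d\ell-N^{-1.04+o(1)}\Big]-nN^{-1+o(1)}.
\end{equation}

If $F((1+3\delta)\ell_*)\ge1/2$, the integral is at least $N^{-(1+3\delta)^2-o(1)}$. The bracket is then positive, because $(1+3\delta)^2<1.04$. Otherwise, by \eqref{eq:tail}, with probability at least $1/4$ we have both $\lambda_1\ge(1+3\delta)\ell_*$ and $\|\xi\|_\infty\le(1+\delta)\ell_*$. On this event $m(\hz)\ge1$ and $\lambda_1\le(C_0+2)\ell_*$, so $J_+\ge N^{-o(1)}$ by \eqref{eq:B1}. As $|\mu|^2\le N^{1+o(1)}$, the middle term of \eqref{eq:main} then exceeds $-J_+/4$. In both cases,
\begin{equation}\label{eq:main2}
J>\tfrac14J_+-nN^{-1+o(1)}.
\end{equation}
This proves $J>0$ when $n=0$.

\paragraph{Step 3: the gain from bright cells.}
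Let $n\ge1$. By Bernstein's inequality, $|Z^0|\ge\delta\ell_*/2$ on a fixed proportion of the base interval of each bright cell. Averaging over the translates of $(2\pi/N)\mathbb Z$, we find $k\ge cn$ points $z_1,\dots,z_k$ with $m(z_i)\ge\delta\ell_*/2$, whose $t$-coordinates are distinct and lie in a single translate. The variables $\xi(z_i)$ are independent.

Set $x_\pm=(1\pm\delta/8)\ell_*$ and $p=\overline\Phi(x_-)$. Then $p\to0$ and $p\ge N^{-1+\delta/5}$. On the event
\[
E_i=\{\xi(z_i)\ge x_-,\ \|\xi\|_\infty\le x_+\}
\]
we have $m(\hz)\ge X(z_i)-x_+\ge\delta\ell_*/4\ge1$ and $1\le\lambda_1\le(C_0+2)\ell_*$. Let $\mathcal N$ be the number of $j$ with $\xi(2\pi j/N,0)\ge x_-$. It is binomial with mean $Np\ge1$. By stationarity, the Cauchy--Schwarz inequality and \eqref{eq:tail},
\[
p-\P(E_i)=\frac1N\,\E\big[\mathcal N\1_{\{\|\xi\|_\infty>x_+\}}\big]\le\sqrt2\,p\;\P\{\|\xi\|_\infty>x_+\}^{1/2}\le\frac p2 .
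\]
Also $\P(E_i\cap E_j)\le p^2$ for $i\ne j$. Apply Bonferroni's inequality to $k'=\min(k,\lfloor1/(2p)\rfloor)$ of these events. It gives $\P(\bigcup_iE_i)\ge k'p/4$, so that, by \eqref{eq:B1},
\[
J_+\ge N^{-o(1)}\min\big(1,\ nN^{-1+\delta/5}\big).
\]
If $n\le N^{1-\delta/10}$, this is at least $nN^{-1+\delta/10-o(1)}$, and \eqref{eq:main2} gives $J>0$.

If $n>N^{1-\delta/10}$, then $J_+\ge N^{-o(1)}$. The event $\{\lambda_1\le x_++1\}$ forces $\xi(z_i)<x_-$ for every $i$, so its probability is at most $e^{-kp}\le\exp(-cN^{\delta/10})$. Now \eqref{eq:B3} with $x=x_+$ gives $J_-\le N^{-\delta/4+o(1)}$, and again $J>0$.

All these estimates are uniform in $\alpha$ and $\mu$. This proves $(i)$ and determines $f_0$.

\subsection{Small levels: condition $(ii)$}

By $(i)$ and $(iii)$, we may assume that $N$ and $|\mu|$ are bounded by absolute constants. Then $\kappa\ge c$. By \eqref{eq:taylor} below, $\lambda_2^z\le C|y|$, and clearly $\|\Omega_z\|\le C|y|$. Any fixed ball around $y=0$ has probability at least $c$, so \eqref{eq:f} gives $A^+\ge c$ for $1\le\ell\le2$. Since $\sinh(qm)\ge\sqrt{2L}\,m$ for $m>0$, we get $J_+\ge c\sqrt L\,|\mu|^2$. On the other hand, \eqref{eq:B2}, \eqref{eq:crude} and \eqref{eq:parseval} give $J_-\le C|\mu|^2$. So $J>0$ once $L=\log(1/\alpha)$ exceeds an absolute constant. \qed

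\section{Auxiliary results}\label{app:aux}

\subsection{The gap between the Rice and phase quantiles}

\begin{lemma}\label{lem:gap}
Let $\Omega=\left(\begin{smallmatrix}a&b\\ b&0\end{smallmatrix}\right)$ satisfy $\Omega\prec\ell I$ and $\|\Omega\|\le B_0\ell$. Then, for every $\alpha\in(0,1)$,
\[
g(\ell,\Omega)\ge c\,\gamma(\ell),\qquad g(\ell,\Omega)\det(\ell I-\Omega)\le C\,\bar\ell^2\gamma(\ell).
\]
\end{lemma}

\begin{proof}
On $[\ell,\infty)$ the function $r$ is positive and concave, with $1\le r'\le1+B_0^2$ and $r(\ell)\le(1+B_0)\ell$. Let $u(x)=\sqrt{\ell^2+2x}$ and $K(x)=\E\,r(u(x+\mathcal E))$, where $\mathcal E$ is a standard exponential variable. Then $K$ is positive, increasing and concave, and
\[
K'=K-r\circ u,\qquad G^\Rice(u(x))=\phi(\ell)e^{-x}K(x).
\]
So $g=u(x_*)-u(L)$, where $x_*>L$ solves $x_*-L=\log(K(x_*)/K(0))$.

Put $\Delta=\log(K(L)/K(0))$. The function $\log K$ is concave, with slope $1-r(\ell)/K(0)$ at the origin. Hence $\Delta\le L$, $x_*\le LK(0)/r(\ell)$, and $\Delta\le x_*-L\le(x_*/L)\Delta$. Since $u'=1/u$ and $u(2L)\le\sqrt2\,u(L)$,
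\[
\frac\Delta{\sqrt2\,u(L)}\le g\le\frac{K(0)\,\Delta}{r(\ell)\,u(L)} .
\]
Let $v=L/\bar\ell^2$. We have $K(0)\le C\bar\ell$ and, up to absolute constants,
\[
K(L)-K(0)\asymp L\,\E\big[1/u(L+\mathcal E)\big]\asymp\bar\ell\,v/\sqrt{1+v}.
\]
For $s>0$, the function $\log(1+s/k)$ decreases in $k$, whereas $k\log(1+s/k)$ increases. Since $\sqrt{1+v}\le1+v/\sqrt{1+v}\le1+v$, it follows that
\[
\Delta\ge c\log(1+v),\qquad K(0)\,\Delta\le C\bar\ell\log(1+v).
\]
Conclude with $\det(\ell I-\Omega)=\ell\,r(\ell)$, $u(L)^2\le2(\bar\ell^2+L)$ and $\ell/u(L)\le\bar\ell/(\bar\ell^2+L)^{1/2}$.
\end{proof}

\subsection{The critical variance of the Dirichlet kernel}

\begin{lemma}\label{lem:kernel}
In the Super-Resolution model, the following claims hold.
\begin{itemize}
\item[$(a)$] $|\Gamma^{(i)}(t)|\le C/(1+N|t|)$ for $|t|\le\pi$ and $i\le4$.
\item[$(b)$] For $N$ large and all $z'\ne z$, $\ \Var W_z(z')\le\frac53\big(1-\rho(z'-z)\big)^2$.
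\item[$(c)$] $c\min(1,|z|^2)\le1-\rho(z)\le|z|^2/2$, where $|z|$ is the distance to the origin in $\T$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Apply Abel summation to $\Gamma^{(i)}(t)=N^{-1}\sum_k(\imath k/\sqrt\Lambda)^ie^{\imath kt}$.

$(b)$ With $z'-z=(t,\theta)$ and $|t|\le\pi$, the claim reads
\begin{equation}\label{eq:crit}
1-\Gamma^2\le\tfrac53(1-\Gamma\cos\theta)^2+\Gamma'^2\cos^2\theta .
\end{equation}
It is trivial for $t=0$. It also holds if $|\Gamma|\le1/4$, since then $(1+|\Gamma|)/(1-|\Gamma|)\le5/3$. This covers $x:=N|t|/2\ge\pi$ for $N$ large. Indeed, $|\Gamma|\le\pi/(2x)\le1/4$ for $x\ge2\pi$, and $|\Gamma|$ tends uniformly to $|\sin x|/x<0.22$ on $[\pi,2\pi]$.

Let now $0<x<\pi$ and $\Gamma>1/4$. Applying the Cauchy--Schwarz inequality to $1=(1-\Gamma\cos\theta)+\Gamma\cos\theta$ shows that the right-hand side of \eqref{eq:crit} is at least $(\frac35+\Gamma^2/\Gamma'^2)^{-1}$. So it suffices to prove that
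\begin{equation}\label{eq:crit2}
\frac1{1-\Gamma^2}-\frac{\Gamma^2}{\Gamma'^2}\ge\frac35 .
\end{equation}
Euler's product gives $\Gamma=\prod_j(1-x_j)$ with $x_j=(x/\pi j)^2$, where $j\ge1$ runs over the integers not divisible by $N$. With $s=\sqrt\Lambda\,t$, the normalization $\Gamma''(0)=-1$ means that the numbers $e_j=2x_j/s^2$ sum to one. In particular $e_1\ge6/\pi^2$, so $e_1^2\ge1/3$. Put $\Sigma=\sum_je_j/(1-x_j)$ and $v=-\log\Gamma^2<3$. Then
\[
\Big(\frac{\Gamma'}\Gamma\Big)^2=s^2\Sigma^2,\qquad v\le s^2\Sigma,\qquad
\Sigma-1\ge\frac{e_1x_1}{1-x_1}\ge e_1x_1\Sigma=\frac{e_1^2}2s^2\Sigma\ge\frac v6 .
\]
Hence $\Gamma^2/\Gamma'^2\le\frac1{v(1+v/6)}=\frac1v-\frac1{6+v}$. Since $\frac1{1-e^{-v}}\ge\frac1v+\frac12$, the left-hand side of \eqref{eq:crit2} is at least $\frac12+\frac19>\frac35$.

$(c)$ The upper bound follows from $1-\cos u\le u^2/2$ in the spectral representation of $\rho$. For the lower bound, let $N$ be large. Either $|\Gamma|\le1/4$ and the bound is clear, or the product formula gives $1/4<\Gamma\le e^{-s^2/2}$. In the latter case, write $1-\rho=(1-\Gamma)+\Gamma(1-\cos\theta)$. The finitely many other $N$ follow from $\rho''(0)=-I$ and compactness.
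\end{proof}

Recall that $W_z$ vanishes to first order at $z$. By Taylor's formula and claims $(a)$ and $(c)$, for every path $X$ and every cell,
\begin{equation}\label{eq:taylor}
\sup_{z'\in\T_j\setminus\{z\}}\frac{|W_z(z')|}{1-\rho(z'-z)}\le C\big(\|X\|_{\mathcal C^2(\T_j)}+\|X\|_{\mathcal C^2(\{z':|z'-z|\le1\})}\big).
\end{equation}
The same bound holds for the suprema over $\T_j$ of $|X|$ and of the field $|X^{(z)}|$ of \eqref{eq:Xz}.

\subsection{Decoupling the global maximum from the local jet}

We use the notation of Section~\ref{sec:large}.

\begin{lemma}\label{lem:dec}
There is an absolute constant $\delta\in(0,1/200]$ such that the following holds for $N$ large, $M\le C_0\ell_*$, $z\in\T$ and $\ell\in\mathcal I$. Outside an event of $\P_\mu$-probability at most $\varepsilon(z)$, the three conditions
\[
\lambda_2^z<\ell,\qquad\max X<\ell,\qquad\max X^{(z)}<\ell
\]
are equivalent. Moreover, $\|\omega_z\|\le\ell/4$ if $z$ lies in a cell that is not bright.
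\end{lemma}

\begin{proof}
The constants $C$ below do not depend on $\delta$. The last claim follows from \eqref{eq:dark} for $\delta$ small. Call a cell \emph{near} if $d_j(z)\le\ell_*^2$, and \emph{far} otherwise. If some near cell is bright, then $\varepsilon(z)\ge1$ and there is nothing to prove. Assume that none is.

\emph{Near cells.} On a near cell, consider the Gaussian fields $W_z/(1-\rho(\cdot-z))$, $X$ and $X^{(z)}$. Their variances are at most $5/3$, by Lemma~\ref{lem:kernel}$(b)$. Applying \eqref{eq:taylor} to $m$ and using \eqref{eq:dark}, their means are at most $C\delta^{1/3}\ell_*$. Applying \eqref{eq:taylor} to $\xi$, their centered versions have expected supremum at most $C$. By the Borell--TIS inequality, the probability that one of their suprema reaches $\ell$ on some near cell is at most
\[
C\ell_*^2\exp\Big(-\tfrac3{10}\big(\ell_*-C\delta^{1/3}\ell_*-C\big)^2\Big)\le N^{-0.57},
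\]
for $\delta$ small enough and $N$ large.

\emph{Far cells.} On a far cell, the condition $\sup W_z/(1-\rho(\cdot-z))<\ell$ is equivalent to $\max X_{z,\ell}<\ell$. Outside an event of probability $CN^{-2}$, all coordinates of $(X(z),\nabla X(z),\Omega_z)$ are at most $C\ell_*$ in absolute value. By Lemma~\ref{lem:kernel}$(a)$, on every far cell $\T_j$ we then have
\[
|X_{z,\ell}-X|\vee|X^{(z)}-X|\le\epsilon_j:=C\ell_*/d_j(z)\le1 .
\]
So the three conditions restricted to $\T_j$ agree unless $|X_j^*-\ell|\le\epsilon_j$, where $X_j^*=\max_{\T_j}X$. We claim that
\begin{equation}\label{eq:anti}
\P\{|X_j^*-\ell|\le\epsilon\}\le C\epsilon\;\P\{X_j^*\ge\ell-1\}^{0.9}\qquad\text{for }0<\epsilon\le1 .
\end{equation}
To see this, write $\T_j$ as a union of a bounded number of compact sets $\mathcal P$ of diameter at most one. Fix $z_0\in\mathcal P$, and write $X=\xi(z_0)\rho(\cdot-z_0)+Y$ with $Y$ independent of $\xi(z_0)$. By Lemma~\ref{lem:kernel}$(c)$, $\rho(\cdot-z_0)\ge1/2$ on $\mathcal P$. Given $Y$, the variable $\max_{\mathcal P}X$ is thus an increasing function of $\xi(z_0)$, with slope at least $1/2$. So $|\max_{\mathcal P}X-\ell|\le\epsilon$ confines $\xi(z_0)$ to an interval $[x_0,x_0+4\epsilon]$, where
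\[
\overline\Phi(x_0)=\P\{\max_{\mathcal P}X\ge\ell-\epsilon\mid Y\}.
\]
Since $\phi\le C\,\overline\Phi^{\,0.9}$ on $\mathbb R$, this interval has Gaussian measure at most $C\epsilon\,\overline\Phi(x_0)^{0.9}$. Jensen's inequality and a sum over the sets $\mathcal P$ prove \eqref{eq:anti}.

If $\T_j$ is not bright, then $\P\{X_j^*\ge\ell-1\}\le N^{-0.9}$ by \eqref{eq:tail}. If it is bright, we bound this probability by one. As $\sum_j1/d_j(z)\le C\log N$, the total probability of the exceptional events is at most
\[
N^{-0.57}+CN^{-2}+C\ell_*N^{-0.81}\log N+C\ell_*\tau(z)\le\varepsilon(z)
\]
for $N$ large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT07}
R.~J. Adler and J.~E. Taylor.
\emph{Random Fields and Geometry}. Springer, 2007.

\bibitem{And55}
T.~W. Anderson.
The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities.
\emph{Proc. Amer. Math. Soc.} 6 (1955), 170--176.

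\bibitem{ADD24}
J.-M. Aza\"is, F. Dalmao and Y. De Castro.
Second maximum of a Gaussian random field and exact ($t$-)spacing test.
arXiv:2406.18397, 2024.

\bibitem{ADD26}
J.-M. Aza\"is, F. Dalmao and Y. De Castro.
The $t$-spacing test for a spiked tensor.
arXiv:2611.37188, 2026.

\bibitem{ADM18}
J.-M. Aza\"is, Y. De Castro and S. Mourareau.
Power of the spacing test for least-angle regression.
\emph{Bernoulli} 24 (2018), 465--492. arXiv:1503.05093.

\bibitem{ADM20}
J.-M. Aza\"is, Y. De Castro and S. Mourareau.
Testing Gaussian process with applications to super-resolution.
\emph{Appl. Comput. Harmon. Anal.} 48 (2020), 445--481. arXiv:1706.00679.

\bibitem{AW09}
J.-M. Aza\"is and M. Wschebor.
\emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.

\bibitem{GT25}
A. Green and J. Taylor.
Inference for location and height of peaks of a standardized field after selection.
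arXiv:2512.04059, 2025.

\bibitem{KP90}
J. Kim and D. Pollard.
Cube root asymptotics.
\emph{Ann. Statist.} 18 (1990), 191--219.

\bibitem{TLT16}
J.~E. Taylor, J.~R. Loftus and R.~J. Tibshirani.
Inference in adaptive regression via the Kac--Rice formula.
\emph{Ann. Statist.} 44 (2016), 743--770. arXiv:1308.3020.

\bibitem{TTA05}
J.~E. Taylor, A. Takemura and R.~J. Adler.
Validity of the expected Euler characteristic heuristic.
\emph{Ann. Probab.} 33 (2005), 1362--1396.

\end{thebibliography}

\end{document}
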